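\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Extremal Metrics on Toric Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact toric contact manifold of Reeb type carries an invariant extremal Sasaki metric. When the Reeb vector approaches the normal of a facet of the moment cone, the moment polytope degenerates to a pyramid, and we show that it inherits uniform K-stability from its base. Induction along a flag of faces then produces the required Reeb vectors. We also prove that extremal cannot be improved to constant scalar curvature: in every odd dimension at least five, there is a toric contact manifold of Reeb type with no invariant Sasaki metric of constant scalar curvature, for any choice of Reeb vector.
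\end{abstract}

\maketitle

\section{Introduction}

Toric contact manifolds supply many of the Sasakian backgrounds used in gauge theory and holography, because their geometry is governed by a polyhedral cone. Let $(M,H)$ be a compact connected contact manifold of dimension $2n+1\geq 5$, toric of Reeb type for a torus $G$ with Lie algebra $\fg$, and let $C\subset\fg^*$ be its moment cone \cite{BG,Ler}. Every $R\in\fg$ that is positive on $C\setminus\{0\}$ is the Reeb vector of an invariant Sasakian structure. Hekmati--Orseli \cite{HO} express the equivariant index of the horizontal Dolbeault operator through the lattice points of $C$ and of its interior. The two leading asymptotic coefficients of these lattice sums give the volume and the total transverse scalar curvature as functions of $R$, and they determine the Futaki invariant \cite{BHLT1,CS,MSY2}. The index thus detects the Reeb vectors for which the first obstruction to constant scalar curvature vanishes.

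This paper is concerned with the existence problem behind these computations: can $R$ always be chosen so that $M$ has a canonical metric? The natural candidates are the extremal Sasaki metrics of Boyer--Galicki--Simanca \cite{BGS}, whose transverse K\"ahler metrics are extremal in the sense of Calabi. They include the metrics of constant scalar curvature.

When $c_1(H)=0$, Futaki--Ono--Wang \cite{FOW} proved that the volume minimising Reeb vector of Martelli--Sparks--Yau \cite{MSY1} carries a Sasaki--Einstein metric. Without this hypothesis, Legendre \cite{Leg} showed that some Reeb vector has vanishing Futaki invariant, and obtained metrics of constant scalar curvature when $n=2$ and $C$ has four facets. Further families come from joins and projective bundles \cite{BTF}. On the other hand, a prescribed Reeb vector need not carry an extremal metric, by Donaldson's unstable polygons \cite{Do}, and there are non-toric Sasaki manifolds on which no Reeb vector in the Sasaki cone does \cite{BvC}.

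Our first theorem solves the existence problem for all toric contact manifolds of Reeb type:

\begin{theorem}\label{thmA}
Every compact connected toric contact manifold $(M,H)$ of Reeb type and dimension $2n+1\geq5$ admits a $G$-invariant extremal Sasakian structure with contact distribution $H$.

More precisely, let $R_0\in\fg$ be positive on $C\setminus\{0\}$ and let $v_1,\dots,v_{n-1}$ be the inward normals of the facets containing a two-dimensional face of $C$. Then
\[
R=R_0+t_1v_1+\dots+t_{n-1}v_{n-1}
\]
is the Reeb vector of such a structure whenever $1\ll t_1\ll\dots\ll t_{n-1}$.
\end{theorem}

The last condition means that each $t_k$ exceeds a threshold depending on $C$, $R_0$ and $t_1,\dots,t_{k-1}$. Taking the $t_k$ integral and $R_0$ rational or generic, we obtain both quasi-regular and irregular extremal metrics on every $M$.

The analytic input is the theorem of Chen--Cheng \cite{CC}, as extended to extremal Sasaki metrics by He and He--Li \cite{He1,He2,HL}. It reduces Theorem \ref{thmA} to finding a uniformly K-stable slice of $C$, and our contribution is to show that such a slice always exists. As $R$ approaches the normal of a facet, the slice degenerates to a pyramid whose boundary measure is concentrated on the base. In this limit, Donaldson's functional is non-negative and vanishes on the functions that are affine along rays from the apex. On those functions, the next term of its expansion is the Donaldson functional of the base. The rest of the polytope collapses to the apex, where the extremal affine function is negative, and it cannot destabilise. The use of two consecutive orders is borrowed from adiabatic constructions on fibrations \cite{DS,Fi}, although no fibration is present here.

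Our second theorem shows that the results of Futaki--Ono--Wang and Legendre on constant scalar curvature do not extend to all cones:

\begin{theorem}\label{thmB}
For every $n\geq2$, there is a compact connected toric contact manifold of Reeb type and dimension $2n+1$ that admits no $G$-invariant Sasakian structure of constant scalar curvature.
\end{theorem}

To prove this, we equip the round cone with a boundary measure for which the Futaki invariant vanishes on a single ray, and arrange that this ray is unstable. We then approximate by good cones and check that no semistable Reeb vectors appear near the boundary of the Reeb cone.

Boyer--Huang--Legendre--T{\o}nnesen-Friedman asked whether a Sasaki cone containing an extremal ray must contain a ray of constant scalar curvature \cite[Problem 2]{BHLT2}, and later found counterexamples using projective bundles \cite{BHLT3}. Theorems \ref{thmA} and \ref{thmB} give toric counterexamples in every odd dimension at least five. To our knowledge, no toric counterexample was known. For recent work relating extremal metrics to weighted K-stability and to scalar-flat cones, see \cite{ALP,JP}.

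Section \ref{toric} recalls the description of toric Sasakian structures by labelled polytopes. Section \ref{stability} contains a sufficient condition for the existence of an extremal metric and a necessary condition for constant scalar curvature. We prove Theorem \ref{thmA} in Section \ref{existence} and Theorem \ref{thmB} in Section \ref{nonexistence}.

\section{Toric contact manifolds}\label{toric}

Let $G$ be a torus of dimension $n+1\geq3$ with integral lattice $\Z_G\subset\fg$. A co-oriented contact manifold $(M,H)$ of dimension $2n+1$ with an effective contact action of $G$ is {\em toric of Reeb type} if some invariant contact form has its Reeb vector field generated by an element of $\fg$. All our manifolds are compact and connected, and Sasakian structures on $(M,H)$ are understood to induce the given co-oriented contact structure.

\begin{definition}
A strictly convex polyhedral cone $C\subset\fg^*$ with non-empty interior is {\em good} if its facets have primitive inward normals $v_j\in\Z_G$, and every face of codimension $k\leq n$ lies in exactly $k$ facets, whose normals form part of a basis of $\Z_G$.
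\end{definition}

\begin{theorem}[\cite{BG,Ler,MSY1}]\label{classification}
The moment cone gives a bijection between toric contact manifolds of Reeb type, up to equivariant contactomorphism, and good cones. The Reeb vectors of the invariant Sasakian structures are the elements of $\fg$ that are positive on $C\setminus\{0\}$.
\end{theorem}

\subsection{Labelled cones}
The lattice plays no role in most of our arguments.

\begin{definition}
A {\em labelled cone} in a real vector space $W$ of dimension $n+1\geq 2$ is a strictly convex cone $C=\bigcap_j\{v_j\geq0\}$ with non-empty interior, together with the linear forms $v_j$, one for each facet. We require the labels $v_j$ vanishing at any given non-zero point of $C$ to be linearly independent.
\end{definition}

A good cone is labelled by its normals. A face of a labelled cone, of dimension at least two, is labelled by the restrictions of the forms that cut out its facets.

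If a linear form $R$ is positive on $C\setminus\{0\}$, the slice
\[
P_R=C\cap\{R=1\}
\]
is a simple $n$-dimensional polytope. A Lebesgue measure on $W$, written as $|dR\wedge dx|$, defines a measure $dx$ on $P_R$. We define a measure $d\sigma$ on $\partial P_R$ by requiring $|dv_j\wedge d\sigma|=dx$ along the facet $v_j=0$.

\begin{lemma}\label{slices}
Let $P=P_{R_0}$ and $P_R$ be two slices and let $\ell=R|_P$. If $f$ is continuous on $C\setminus\{0\}$ and homogeneous of degree $k\in\{0,1\}$, then
\[
\int_{P_R}f\,dx=\int_Pf\ell^{-n-1-k}\,dx,\qquad
\int_{\partial P_R}f\,d\sigma=\int_{\partial P}f\ell^{-n-k}\,d\sigma .
\]
\end{lemma}

\begin{proof}
Integrate $fe^{-R}$ over $C$ along the rays through $P_R$, and then along the rays through $P$. This gives $(n+k)!$ times the two sides of the first identity. The same computation on each facet gives $(n+k-1)!$ times the two sides of the second.
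\end{proof}

\subsection{The transverse scalar curvature}
Let $P=P_R$ be a slice of a good cone and put $u_0=\sum_jv_j\log v_j$. A {\em symplectic potential} is a function $u$ such that $u-u_0$ is smooth on $P$ and the restriction of $u$ to the interior of every face of positive dimension, including $P$ itself, has positive definite Hessian. The potentials form a convex set $\mathcal S(P)$ containing $u_0$. We write $(u_{ij})$ for the Hessian, $(u^{ij})$ for its inverse, and
\[
\Scal(u)=-\sum_{i,j}\partial_i\partial_ju^{ij}.
\]
The following is the Sasakian form of the Guillemin--Abreu formalism. As in \cite{Do}, our potentials are twice those of \cite{Ab}.

\begin{theorem}[\cite{Ab,Do,Leg,MSY1}]\label{potentials}
Up to equivariant contactomorphism, the invariant Sasakian structures with Reeb vector $R$ correspond to the elements of $\mathcal S(P)$ modulo affine functions. The function $\Scal(u)$ is smooth on $P$ and is a fixed positive multiple of the transverse scalar curvature. The structure is extremal if and only if $\Scal(u)$ is affine, and has constant scalar curvature if and only if $\Scal(u)$ is constant. Moreover,
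\begin{equation}\label{parts}
\int_P\sum_{i,j}u^{ij}f_{ij}\,dx=\int_{\partial P}f\,d\sigma-\int_P\Scal(u)f\,dx
\end{equation}
whenever $f$ is smooth on $P$ or belongs to $\mathcal S(P)$.
\end{theorem}

\section{Stability}\label{stability}

\subsection{Uniform stability}
Let $P$ be a slice of a labelled cone. There is a unique affine function $A$, the {\em extremal affine function}, for which the {\em Donaldson functional}
\[
\cL_P(f)=\int_{\partial P}f\,d\sigma-\int_PAf\,dx
\]
vanishes on all affine functions. The next notion goes back to \cite{Do,Sz}.

\begin{definition}\label{uniform}
The polytope $P$ is {\em uniformly stable} if there are an interior point $x_0$ and $\lambda>0$ such that
\[
\cL_P(f)\geq\lambda\int_Pf\,dx
\]
for every continuous convex function $f\geq0$ on $P$ with $f(x_0)=0$. We call such functions {\em normalised at $x_0$}.
\end{definition}

The condition is unaffected by rescaling $dx$ or $d\sigma$.

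\begin{example}\label{interval}
Every interval is uniformly stable. Indeed, let $P=[0,1]$ with masses $m_0,m_1>0$ at the endpoints, and put $h(x)=x(1-x)(m_0(1-x)+m_1x)$. Integration by parts gives $A=-h''$ and $\cL_P(f)=\int hf''$, where $f''$ is a non-negative measure on $(0,1)$. If $f$ is normalised at $1/2$, then
\[
\int_0^1f\,dx\leq\frac12\int\min(x,1-x)^2f'',
\]
and $\min(x,1-x)^2$ is bounded by a multiple of $h(x)$.
\end{example}

To state the existence theorem, fix the Reeb vector field and the transverse holomorphic structure of a compact Sasaki manifold. Let $K$ be a maximal compact subgroup of the connected group of Hamiltonian holomorphic automorphisms, and let $\mathcal G$ be the identity component of the centraliser of the extremal vector field. We write $d_1$ for the $L^1$ length metric on transverse K\"ahler potentials, and $\mathcal F$ for the K-energy modified by the extremal vector field.

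\begin{theorem}[{He--Li \cite[Section 5]{HL}, after \cite{CC,He1,He2}}]\label{HeLi}
Suppose that, on the $K$-invariant transverse K\"ahler potentials, $\mathcal F$ is bounded below and $\mathcal F(\varphi)\to\infty$ as $\inf_{g\in\mathcal G}d_1(0,g\cdot\varphi)\to\infty$. Then the transverse K\"ahler class contains a $K$-invariant extremal Sasaki metric.
\end{theorem}

Uniform stability implies this hypothesis, by an argument of Donaldson \cite{Do} and Zhou--Zhu \cite{ZZ} which we recall.

\begin{proposition}\label{criterion}
Let $C$ be the moment cone of $(M,H)$. If $P=P_R$ is uniformly stable, then $R$ is the Reeb vector of an invariant extremal Sasakian structure on $(M,H)$.
\end{proposition}

\begin{proof}
The Legendre transform identifies $G$-invariant transverse K\"ahler potentials with elements of $\mathcal S(P)$, and takes a variation $\dot\varphi$ to a fixed negative multiple of $\dot u$. Adding an affine function to $u$ corresponds to acting by the complexified torus and adding a constant to $\varphi$. The length of the segment from $u_0$ to $u$ bounds their $d_1$-distance by a multiple of $\int_P|u-u_0|\,dx$. By \eqref{parts}, up to a positive factor and an additive constant,
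\[
\mathcal F(u)=-\int_P\log\det(u_{ij})\,dx+\cL_P(u),
\]
since the first variation of the right-hand side is $\int_P(\Scal(u)-A)\dot u\,dx$.

Add an affine function so that $u$ is normalised at $x_0$. For $\delta>0$, we have
\[
\log\det(u_{ij})\leq\log\det((u_0)_{ij})+\delta\sum_{i,j}u_0^{ij}u_{ij}-n-n\log\delta,
\]
and $\log\det((u_0)_{ij})$ is integrable. With $c=\sup|A-\Scal(u_0)|$, formula \eqref{parts} and uniform stability give
\[
\int_P\sum_{i,j}u_0^{ij}u_{ij}\,dx\leq\cL_P(u)+c\int_Pu\,dx\leq(1+c/\lambda)\cL_P(u).
\]
Choosing $\delta(1+c/\lambda)=1/2$, we obtain $\mathcal F(u)\geq\frac\lambda2\int_Pu\,dx-c'$ with $c'$ independent of $u$.

Take $K\supset G$. The extremal vector field lies in $\fg$, so the complexified torus acts through $\mathcal G$, and Theorem \ref{HeLi} applies. The resulting contact form is joined to the original one by a path of invariant contact forms. The equivariant Gray theorem carries the extremal structure to one with contact distribution $H$.
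\end{proof}

\subsection{The Einstein--Hilbert functional}
Let $P\subset\R^n$ be any convex body with a finite non-zero measure $\sigma$ on its boundary. For an affine function $\ell$ that is positive on $P$, put
\[
V(\ell)=\int_P\ell^{-n-1}\,dx,\qquad S(\ell)=\int_{\partial P}\ell^{-n}\,d\sigma .
\]
The quotient $S^{n+1}/V^n$ is the Einstein--Hilbert functional of \cite{BHLT1,Leg}.

\begin{definition}
We call $\ell$ {\em semistable} for $(P,\sigma)$ if every convex function $f\colon\R^n\to\R$ satisfies
\begin{equation}\label{semistable}
\frac1{S(\ell)}\int_{\partial P}f\ell^{-n-1}\,d\sigma\geq\frac1{V(\ell)}\int_Pf\ell^{-n-2}\,dx .
\end{equation}
\end{definition}

This condition is invariant under rescaling $\ell$ or $\sigma$. It forces equality for affine $f$, which says precisely that $\ell$ is a critical point of $S^{n+1}/V^n$.

\begin{proposition}\label{obstruction}
Let $P$ be a slice of the moment cone of $(M,H)$. If $R$ is the Reeb vector of an invariant Sasakian structure of constant scalar curvature, then $\ell=R|_P$ is semistable for $(P,\sigma)$.
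\end{proposition}

\begin{proof}
Let $u\in\mathcal S(P_R)$ be the potential. Taking $f=1$ in \eqref{parts} and using Lemma \ref{slices}, we find $\Scal(u)=S(\ell)/V(\ell)$. The right-hand side of \eqref{parts} is non-negative for smooth convex functions on $P_R$, and hence for continuous ones by uniform approximation. A convex function on $P$ extends to a convex function on $C$ that is homogeneous of degree one. Restricting this extension to $P_R$ and using Lemma \ref{slices} gives \eqref{semistable}.
\end{proof}

\begin{remark}
For a good cone, with the measure normalised by the lattice, the Euler--Maclaurin formula gives
\[
\sum_{\mu\in C\cap\Z_G^*}e^{-t\inn\mu R}=\frac{n!\,V(\ell)}{t^{n+1}}+\frac{(n-1)!\,S(\ell)}{2t^n}+O(t^{1-n})
\]
as $t\to0^+$. The sum over the interior of $C$ has the opposite sign in the second term. This is how $V$ and $S$ are encoded in the index formula of \cite{HO}.
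\end{remark}

\section{The existence of extremal metrics}\label{existence}

We will show that uniform stability passes from a facet of a cone to the cone itself. Let $C$ be a labelled cone of dimension $n+1\geq3$ with labels $v_0,\dots,v_d$, and let $R'$ be a linear form that is positive on $C\setminus\{0\}$. Denote by $Q$ the slice of the facet $C\cap\{v_0=0\}$ determined by $R'$, and by $P_\ep$ the slice of $C$ determined by $R'+v_0/\ep$, for $\ep>0$.

Choose linear coordinates $(v_0,r,z)$ with $r=R'$ and $z\in\R^{n-1}$, and write
\[
v_j=c_jv_0+a_jr+\inn{b_j}{z},\qquad q_j(y)=a_j+\inn{b_j}{y},\qquad 1\leq j\leq d.
\]
Then $(a_j,b_j)\neq0$ and $Q=\bigcap_j\{q_j\geq0\}\subset\R^{n-1}$. On $P_\ep$ we have $v_0=\ep(1-r)$, so in the coordinates $(r,z)$,
\[
P_\ep=\{r\leq1\}\cap\bigcap_{j=1}^d\{a_jr+\inn{b_j}{z}+\ep c_j(1-r)\geq0\}.
\]
We use the measure $dr\,dz$. We call the facet $\{1\}\times Q$ the {\em base} and write $\Sigma_\ep$ for the union of the other facets. The edge of $C$ through a point $(1,r,z)$ gives the vertex $\ep(r,z)/(1+\ep r)$ of $P_\ep$. Hence $P_\ep$ is at Hausdorff distance $O(\ep)$ from the pyramid
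\[
P_0=\{(r,ry)\ |\ 0\leq r\leq1,\ y\in Q\}.
\]

The boundary measure on the base is $dy/\ep$. The rescaled functional $\cL_\ep=\ep\cL_{P_\ep}$ is therefore
\begin{equation}\label{rescaled}
\cL_\ep(f)=\int_Qf(1,y)\,dy+\ep\int_{\Sigma_\ep}f\,d\sigma-\int_{P_\ep}A_\ep f\,dr\,dz,
\end{equation}
where $A_\ep$ is affine and $\cL_\ep$ vanishes on affine functions.

\begin{lemma}\label{affine}
We have $A_\ep=A_0+\ep A'_\ep$, where $A_0=(n+1)((n+2)r-n)$ and the affine functions $A'_\ep$ converge to a limit $A'_0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
A triangulation of $C$ by cones spanned by its edges triangulates all the $P_\ep$. The integral of a polynomial over $P_\ep$ or $\Sigma_\ep$ is thus a rational function of small $\ep>0$ with no pole at $0$. The coefficients of $A_\ep$ solve a linear system with such entries, whose matrix tends to the invertible Gram matrix of the affine functions on $P_0$. So $A_\ep$ extends smoothly to $\ep=0$, and its value there is characterised by
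\[
\int_Qf(1,y)\,dy=\int_Q\int_0^1(A_0f)(r,ry)\,r^{n-1}\,dr\,dy
\]
for all affine $f$. The stated function has this property because
\begin{equation}\label{moments}
\int_0^1A_0\,r^{n-1}\,dr=\int_0^1A_0\,r^n\,dr=1.\qedhere
\end{equation}
\end{proof}

The facets adjacent to the base need not pass through a common point. We therefore replace the rays of the pyramid by a family of segments adapted to these facets.

\begin{lemma}\label{ruling}
There are a smooth map $p\colon Q\to\R^{n-1}$ and $N_0\geq1$ such that, for $N\geq N_0$ and $0<\ep<1/N$, the map
\[
\Psi_\ep(r,y)=\bigl(r,\ ry+\ep(1-r)p(y)\bigr)
\]
is a diffeomorphism from $[N\ep,1]\times Q$ onto $P_\ep\cap\{r\geq N\ep\}$ that takes $[N\ep,1]\times\partial Q$ onto $\Sigma_\ep\cap\{r\geq N\ep\}$.
\end{lemma}

\begin{proof}
At each $y\in Q$, the vectors $b_j$ with $q_j(y)=0$ are linearly independent, so the corresponding equations $\inn{b_j}{p}=-c_j$ have a solution. A partition of unity gives a smooth compactly supported vector field $p$ on $\R^{n-1}$, a neighbourhood $U$ of $Q$ and $\delta>0$ such that $\inn{b_j}{p(y)}=-c_j$ whenever $y\in U$ and $q_j(y)\leq\delta$.

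For small $\tau\geq0$, the map $y\mapsto y+\tau p(y)$ is a diffeomorphism of $\R^{n-1}$, and the preimage of $Q_\tau=\bigcap_j\{q_j+\tau c_j\geq0\}$ lies in $U$. For $y\in U$, the number $q_j(y+\tau p(y))+\tau c_j$ equals $q_j(y)$ if $q_j(y)\leq\delta$, and is positive otherwise. So the map takes $Q$ onto $Q_\tau$ and matches their facets. The section of $P_\ep$ at height $r\geq N\ep$ is $rQ_\tau$ with $\tau=\ep(1-r)/r\leq1/N$, and the lemma follows.
\end{proof}

The Jacobian of $\Psi_\ep$ is
\[
J_\ep=\det\bigl(rI+\ep(1-r)Dp\bigr).
\]
The density of $\Psi_\ep^*d\sigma$ converges, locally uniformly for $r>0$, to that of $r^{n-2}dr\,d\sigma_Q$, where $d\sigma_Q$ is the boundary measure of $Q$. For fixed $N$, the remaining {\em tip}
\[
T_\ep=P_\ep\cap\{r\leq N\ep\}
\]
lies within distance $O(\ep)$ of the origin. Its volume is $O(\ep^n)$, and $\sigma(\Sigma_\ep\cap T_\ep)=O(\ep^{n-1})$.

We now integrate by parts along the segments. Put
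\[
h(r,t)=\frac{(r-t)^{n+1}(1-r)}{(1-t)^{n+1}},\qquad h_\ep(r)=h(r,N\ep).
\]
Then $h_\ep$ is positive on $(N\ep,1)$ and
\[
h_\ep(N\ep)=h_\ep'(N\ep)=h_\ep(1)=0,\qquad h_\ep'(1)=-1,\qquad h_0''=-A_0\,r^{n-1}.
\]
Since $\Psi_\ep$ is affine in $r$, a continuous convex function $f$ on $P_\ep$ pulls back to a function that is convex in $r$. Hence
\begin{equation}\label{defD}
\begin{split}
D_\ep(f)&:=\int_Q\Bigl(\int_{(N\ep,1)}h_\ep\,\partial_r^2(f\circ\Psi_\ep)\Bigr)dy\\
&=\int_Qf(1,y)\,dy+\int_Q\int_{N\ep}^1h_\ep''\,(f\circ\Psi_\ep)\,dr\,dy
\end{split}
\end{equation}
is non-negative, and it vanishes for affine $f$. Define a function on $[0,1]\times Q$ by
\begin{equation}\label{defE}
E_\ep=\frac{h_0''-h_\ep''}{\ep}-A_0\,\frac{J_\ep-r^{n-1}}{\ep}-(A'_\ep\circ\Psi_\ep)J_\ep .
\end{equation}
Then $\ep E_\ep=-h_\ep''-(A_\ep\circ\Psi_\ep)J_\ep$, and \eqref{rescaled} and \eqref{defD} give the exact identity
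\begin{equation}\label{decomposition}
\begin{split}
\frac{\cL_\ep(f)}{\ep}={}&\frac{D_\ep(f)}{\ep}-\frac1\ep\int_{T_\ep}A_\ep f\,dr\,dz\\
&+\int_{\Sigma_\ep}f\,d\sigma+\int_Q\int_{N\ep}^1E_\ep\,(f\circ\Psi_\ep)\,dr\,dy .
\end{split}
\end{equation}

The next lemma shows that all contributions near the apex have a favourable sign.

\begin{lemma}\label{signs}
There are $r_1\in(0,1)$ and $N\geq N_0$ such that, for all small $\ep$, we have $A_\ep<0$ on $T_\ep$ and $E_\ep\geq0$ on $[N\ep,r_1]\times Q$.
\end{lemma}

\begin{proof}
The first assertion holds for any fixed $N$, since $A_0=-n(n+1)$ at the origin. For the second, we compute
\[
\partial_r^2h=n(n+1)\frac{(r-t)^{n-1}}{(1-t)^n}-(n+1)(n+2)\frac{(r-t)^n}{(1-t)^{n+1}} .
\]
Thus $-\partial_t\partial_r^2h=(r-t)^{n-2}g(r,t)$, where $g$ is smooth near $(0,0)$ and $g(0,0)=(n-1)n(n+1)$. Choose $r_1$, depending only on $n$, so that $g\geq n-1$ for $0\leq t\leq r\leq r_1$. Integrating in $t$, we obtain for $N\ep\leq r\leq r_1$
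\[
h_0''-h_\ep''\geq r^{n-1}-(r-N\ep)^{n-1}\geq N\ep\,r^{n-2}.
\]
For $\ep\leq r\leq1$, expanding the determinant gives $J_\ep-r^{n-1}=O(\ep r^{n-2})$. The sum of the last two terms of \eqref{defE} is therefore bounded in absolute value by $cr^{n-2}$, with $c$ independent of $N$ and of small $\ep$. It suffices to take $N\geq c$.
\end{proof}

We fix these values of $r_1$ and $N$. As $\ep\to0$, the functions $E_\ep$ converge uniformly on $[0,1]\times Q$ to
\[
E_0(r,y)=e(r)-A_0(r)\,r^{n-2}(1-r)\operatorname{div}p(y)-A'_0(r,ry)\,r^{n-1},
\]
where $e(r)=-N\partial_t\partial_r^2h(r,0)$. Although $E_0$ depends on the choice of $p$ and $N$, its first moment in $r$ does not.

\begin{lemma}\label{base}
The extremal affine function of $Q$ is $A_Q(y)=-n\int_0^1rE_0(r,y)\,dr$.
\end{lemma}

\begin{proof}
By \eqref{moments}, we have $\int_0^1A_0\,r^{n-1}(1-r)\,dr=0$. The term containing $\operatorname{div}p$ therefore drops out, and $\int_0^1rE_0\,dr$ is affine in $y$. Let $\gamma$ be an affine function on $Q$, and apply \eqref{decomposition} to the linear function $f$ defined by $f(r,ry)=r\gamma(y)$. Both $\cL_\ep(f)$ and $D_\ep(f)$ vanish, and the tip contributes $O(\ep^{n-1})$. Since $n\geq2$, letting $\ep\to0$ gives
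\[
0=\frac1n\int_{\partial Q}\gamma\,d\sigma_Q+\int_Q\gamma(y)\int_0^1rE_0(r,y)\,dr\,dy .
\]
This identity characterises $A_Q$.
\end{proof}

\begin{proposition}\label{step}
If $Q$ is uniformly stable, then $P_\ep$ is uniformly stable for all sufficiently small $\ep>0$.
\end{proposition}

\begin{proof}
Let $y_0\in Q^\circ$ and $\lambda>0$ be as in Definition \ref{uniform}, and put $x_0=(1/2,y_0/2)$, an interior point of $P_0$. Suppose that the conclusion fails along a sequence $\ep\to0$. Then there are continuous convex functions $f_\ep$ on $P_\ep$, normalised at $x_0$, such that
\[
\int_{P_\ep}f_\ep\,dr\,dz=1,\qquad\cL_\ep(f_\ep)\leq\ep^2 .
\]
Below, $c$ denotes positive constants independent of $\ep$.

{\em Step 1: bounds.} For $r\geq r_1$, the function $E_\ep$ is bounded and $J_\ep$ is bounded away from zero. Together with Lemma \ref{signs}, this shows that the last term of \eqref{decomposition} for $f_\ep$ is at least $-c$. The other three terms are non-negative. Using \eqref{rescaled} to bound the integral over the base, we obtain
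\begin{equation}\label{bounds}
D_\ep(f_\ep)\leq c\ep,\qquad\int_{\Sigma_\ep}f_\ep\,d\sigma\leq c,\qquad\int_Qf_\ep(1,y)\,dy\leq c .
\end{equation}

{\em Step 2: a non-zero limit.} Non-negative convex functions with bounded integrals are locally uniformly bounded in the interior. After passing to a subsequence, $f_\ep$ converges locally uniformly on $P_0^\circ$ to a convex function $f\geq0$ with $f(x_0)=0$.

By \eqref{bounds}, the integrals of $f_\ep$ against the Euclidean measure on $\partial P_\ep$ are bounded. Since $f_\ep$ is non-decreasing along rays from $x_0$, its integral over the complement in $P_\ep$ of $x_0+(1-\delta)(P_\ep-x_0)$ is at most $c\delta$. For fixed $\delta\in(0,1)$ and small $\ep$, these shrunken polytopes lie in a compact subset of $P_0^\circ$. It follows that $\int_{P_0}f=1$.

The functions $J_\ep\cdot(f_\ep\circ\Psi_\ep)$, extended by zero for $r<N\ep$, are non-negative and have integral at most one. They converge almost everywhere to $r^{n-1}f(r,ry)$, which has integral one. By Scheff\'e's lemma they converge in $L^1$, so
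\begin{equation}\label{L1}
f_\ep\circ\Psi_\ep\longrightarrow f(r,ry)\quad\text{in }L^1([r_1,1]\times Q).
\end{equation}

{\em Step 3: the limit is homogeneous.} Let $\chi\geq0$ be smooth with compact support in $(0,1)\times Q^\circ$. On this support $h_\ep$ is bounded away from zero, so \eqref{bounds} gives
\[
0\leq\iint\partial_r^2\chi\,(f_\ep\circ\Psi_\ep)\,dr\,dy\leq c_\chi D_\ep(f_\ep)\longrightarrow0 .
\]
Hence $f(r,ry)=\alpha(y)+r\gamma(y)$ for $y\in Q^\circ$. A convex function has the same limit at a boundary point along all segments from the interior \cite[Theorem 7.5]{Ro}. Applying this at the apex, we see that $\alpha$ is constant. The affine function $r\mapsto f(r,ry_0)$ is non-negative and vanishes at $1/2$, so $\alpha=0$ and $\gamma(y_0)=0$. Thus $\gamma(y)=2f(1/2,y/2)$ is a non-negative convex function on $Q^\circ$ with $\int_Q\gamma\,dy=n+1$.

For $0<\theta<1$, the function $\gamma_\theta(y)=\gamma(y_0+\theta(y-y_0))$ is continuous and convex on $Q$, and is normalised at $y_0$. These functions increase to $\gamma$ on $Q^\circ$ as $\theta\to1$, and we define $\gamma$ on $\partial Q$ as their limit.

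{\em Step 4: passage to the limit.} Let $(r,y)\in(0,1)\times\partial Q$. Apply the convexity of $f_\ep$ on the segment from $(r,ry_0)$ to $\Psi_\ep(r,y)$. Since $f_\ep(r,ry_0)\to0$, we find
\[
r\gamma_\theta(y)\leq\theta\liminf_{\ep\to0}f_\ep(\Psi_\ep(r,y)).
\]
Letting $\theta\to1$ and using Fatou's lemma gives
\[
\frac1n\int_{\partial Q}\gamma\,d\sigma_Q\leq\liminf_{\ep\to0}\int_{\Sigma_\ep}f_\ep\,d\sigma .
\]
In the last term of \eqref{decomposition}, use \eqref{L1} for $r\geq r_1$, and use Lemma \ref{signs} and Fatou's lemma for $r\leq r_1$. Discard the first two terms, which are non-negative. Since $\cL_\ep(f_\ep)/\ep\leq\ep$, Lemma \ref{base} yields
\[
0\geq\frac1n\int_{\partial Q}\gamma\,d\sigma_Q+\int_Q\int_0^1E_0(r,y)\,r\gamma(y)\,dr\,dy=\frac1n\cL_Q(\gamma).
\]
On the other hand, monotone convergence on $\partial Q$ and dominated convergence on $Q$ give
\[
\cL_Q(\gamma)=\lim_{\theta\to1}\cL_Q(\gamma_\theta)\geq\lambda\int_Q\gamma\,dy>0,
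\]
a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{stableslice}
Let $C$ be a labelled cone of dimension $n+1\geq3$, let $R_0$ be positive on $C\setminus\{0\}$, and let $v_1,\dots,v_{n-1}$ be the labels vanishing on a two-dimensional face. The slice determined by $R_0+t_1v_1+\dots+t_{n-1}v_{n-1}$ is uniformly stable whenever $1\ll t_1\ll\dots\ll t_{n-1}$.
\end{theorem}

\begin{proof}
For $0\leq k\leq n-1$, put
\[
C_k=C\cap\{v_{k+1}=\dots=v_{n-1}=0\},\qquad R_k=R_0+t_1v_1+\dots+t_kv_k .
\]
Then $C_k$ is a labelled cone of dimension $k+2$, and $C_{k-1}$ is its facet $v_k=0$. The slice of $C_0$ determined by $R_0$ is uniformly stable by Example \ref{interval}. If the slice of $C_{k-1}$ determined by $R_{k-1}$ is uniformly stable, then so is the slice of $C_k$ determined by $R_k$ for all large $t_k$, by Proposition \ref{step} with $\ep=1/t_k$. The case $k=n-1$ is the assertion.
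\end{proof}

Theorem \ref{thmA} follows by applying Theorem \ref{stableslice} to the moment cone and then using Proposition \ref{criterion}.

\section{A cone without constant scalar curvature}\label{nonexistence}

We now construct good cones with no semistable Reeb vector. For a convex body $P\subset\R^n$ with $0\in P^\circ$, let $\nu$ be the Euclidean measure on $\partial P$ multiplied by the normal component of the position vector $x$. If $\ell$ is affine, positive on $P$ and satisfies $\ell(0)=1$, the divergence theorem for the vector field $x\ell^{-k}$ gives
\begin{equation}\label{divergence}
\int_{\partial P}\ell^{-k}\,d\nu=(n-k)\int_P\ell^{-k}\,dx+k\int_P\ell^{-k-1}\,dx .
\end{equation}

\subsection{The round cone}
Let $B\subset\R^n$ be the unit ball, $n\geq2$, and let $d\theta$ be the invariant probability measure on its boundary. Write $x=(x',x_n)$ and $s=|x'|$. We will use a density of the form
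\[
\rho=s+\kappa\chi(s),
\]
where $\kappa>0$ and $\chi\geq0$ is a continuous non-increasing function on $[0,1]$, vanishing for $s\geq\delta$, with $\int\chi(s)\,d\theta=1$. Then $\rho$ is continuous and strictly positive, and its second term is concentrated near the two poles. For integers $k\geq0$, put
\[
m(k)=\int s^k\rho\,d\theta\Big/\int s^k\,d\theta .
\]

\begin{lemma}\label{density}
We can choose $\kappa$ and $\chi$ so that
\begin{gather}
(n+1)\,m(1)<n\,m(0),\label{first}\\
(n+2k+1)\,m(2k+2)>(n+2k)\,m(2k)\quad\text{for all }k\geq0.\label{even}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $\mu_k=\int s^{k+1}d\theta/\int s^kd\theta$ increase strictly, by the Cauchy--Schwarz inequality. Choose $\kappa>0$ with
\[
\mu_1<\frac n{n+1}(\mu_0+\kappa)<\mu_2 .
\]
We have $m(0)=\mu_0+\kappa$. For $k\geq1$, Jensen's inequality gives $\int s^kd\theta\geq\mu_0^k$, so
\[
0\leq m(k)-\mu_k\leq\kappa(\delta/\mu_0)^k .
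\]
This proves \eqref{even} for $k=0$, and \eqref{first} for small $\delta$. For $k\geq1$, the difference of the two sides of \eqref{even} is at least $\mu_0-(n+2k)\kappa(\delta/\mu_0)^{2k}$. This is positive for all $k\geq1$ once $\delta$ is small.
\end{proof}

\begin{proposition}\label{round}
With this density, no positive affine function is semistable for $(B,\rho\,d\theta)$.
\end{proposition}

\begin{proof}
Write $\ell=X_0-\inn Xx$ with $X_0>|X|$. As in Lemma \ref{slices}, $n!\,V(\ell)$ is the integral of the exponential of a linear form over the round cone. Lorentz invariance gives
\begin{equation}\label{lorentz}
V(\ell)=\operatorname{vol}(B)\,(X_0^2-|X|^2)^{-(n+1)/2}.
\end{equation}
After rescaling, a semistable $\ell$ is therefore a critical point of $S$ on the hyperboloid $X_0^2-|X|^2=1$. We first show that only $\ell=1$ can be critical. The points of the hyperboloid are
\[
\ell=\cosh a\,(\cosh b-x_n\sinh b)-\sinh a\,\inn{\omega_0}{x'},
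\]
with $a\geq0$, $b\in\R$ and $\omega_0\in S^{n-2}$.

Parametrise the sphere by $x_n=\tanh\beta$ and $x'=\omega/\cosh\beta$, with $\omega\in S^{n-2}$. Then $d\theta$ is a constant multiple of $(\cosh\beta)^{1-n}d\beta\,d\omega$, and
\[
\ell\cosh\beta=\cosh a\cosh(\beta-b)-\sinh a\,\inn{\omega_0}{\omega}.
\]
Up to a positive constant, it follows that $S=\int_\R K_a(\beta-b)w(\beta)\,d\beta$, where
\[
K_a(t)=\int_{S^{n-2}}\bigl(\cosh a\cosh t-\sinh a\,\inn{\omega_0}{\omega}\bigr)^{-n}d\omega,\qquad
w=\frac\rho s=1+\frac{\kappa\chi(s)}s .
\]
The kernel $K_a$ is even, $K_a'<0$ on $(0,\infty)$, and both $K_a$ and $K_a'$ are $O(e^{-n|t|})$. The function $w$ is even and $O(e^{|\beta|})$. It is non-decreasing in $|\beta|$, and strictly increasing for large $|\beta|$. Hence
\[
\frac{\partial S}{\partial b}=-\int_0^\infty K_a'(t)\bigl(w(b+t)-w(b-t)\bigr)\,dt
\]
has the sign of $b$, and every critical point has $b=0$.

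For $b=0$, rotate $\omega_0$ to the first coordinate vector and put $\tau=\tanh a$. Then
\[
S=(1-\tau^2)^{n/2}F(\tau),\qquad F(\tau)=\int(1-\tau x_1)^{-n}\rho\,d\theta .
\]
By \eqref{divergence} with $k=n$ and \eqref{lorentz},
\[
\int(1-\tau x_1)^{-n}\,d\theta=(1-\tau^2)^{-(n+1)/2}=\sum_{k\geq0}d_k\tau^{2k},
\]
where $d_0=1$ and $(2k+2)d_{k+1}=(n+2k+1)d_k$. Since $x_1=s\omega_1$ and $\rho$ depends only on $s$, we have $F=\sum_kd_k\,m(2k)\tau^{2k}$. Therefore
\begin{align*}
(1-\tau^2)^{1-n/2}\,\frac{dS}{d\tau}&=(1-\tau^2)F'-n\tau F\\
&=\sum_{k\geq0}d_k\bigl((n+2k+1)m(2k+2)-(n+2k)m(2k)\bigr)\tau^{2k+1}.
\end{align*}
By \eqref{even}, this is positive for $0<\tau<1$. Thus only $\ell=1$ remains.

Finally, take $\ell=1$ and $f=|x'|$ in \eqref{semistable}. The left-hand side is $\frac{m(1)}{m(0)}\int s\,d\theta$ and the right-hand side is $\frac n{n+1}\int s\,d\theta$. By \eqref{first}, the inequality fails.
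\end{proof}

\subsection{Approximation by good cones}
Identify $\fg$ with the affine functions on $\R^n$, and $\Z_G$ with those having integer coefficients. The cone over a polytope $P\subset\R^n$ then has $P$ as its slice determined by the constant function $1$. If $0\in P^\circ$, the boundary measure on the facet with label $v_j$ is
\begin{equation}\label{label}
d\sigma=d\nu/v_j(0).
\end{equation}
The proof of the next lemma uses the standard device of restricting to a line that avoids a subvariety of codimension two.

\begin{lemma}\label{good}
Let $P\subset\R^n$ be a simple polytope with labels $\lambda=(\lambda_1,\dots,\lambda_d)\in\fg^d$. Suppose that its facets can be coloured with $n$ colours so that the facets through each vertex have distinct colours. Then every neighbourhood of $\lambda$ contains a positive multiple of the tuple of primitive normals of a good cone.
\end{lemma}

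\begin{proof}
Small perturbations of $\lambda$ preserve the combinatorial type, because $P$ is simple. A tuple in $(\C^{n+1})^d$ determines, for each vertex of $P$, an $n\times(n+1)$ matrix whose rows correspond to the facets through that vertex. We need an integral tuple for which the maximal minors of each of these matrices have no common prime factor.

Let $Z\subset(\C^{n+1})^d$ be the locus where one of the matrices has rank less than $n$. It has codimension two. Let $a\notin Z$ be the tuple that assigns the $i$-th standard basis vector to each facet of colour $i$. The set of $b$ for which the line $a+\C b$ meets $Z$ lies in the cone over $Z-a$, and hence in a proper subvariety. We can therefore choose an integral $b$ whose line misses $Z$, such that a positive multiple of $b$ is as close to $\lambda$ as we wish.

For each vertex, the maximal minors of $a+tb$ are polynomials in $\Z[t]$ with no common complex root. The ideal they generate contains a positive integer $N$, which we may take to be the same for all vertices. Let $t$ be a multiple of $N$. A prime dividing all the minors at a vertex divides $N$, hence $t$, and hence all the corresponding minors of $a$. This is impossible, since one of those is $\pm1$. As $(a+tb)/t\to b$, a large multiple $t$ of $N$ gives the required tuple.
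\end{proof}

\begin{proposition}\label{approximation}
Let $\rho$ be a positive continuous function on $\partial B$. There are good cones over polytopes $P_i$ converging to $B$ in the Hausdorff metric whose boundary measures are constant multiples of $\rho_i\,d\nu$, where
\[
\sup_{x\in\partial P_i}\bigl|\rho_i(x)-\rho(x/|x|)\bigr|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Take a simplicial polytope close to $B$. The barycentric subdivision of its boundary is obtained by stellar subdivisions, each of which can be realised by adding a vertex just beyond the face concerned \cite{ES}. It is thus the boundary complex of a simplicial polytope close to $B$. The polar $P$ of that polytope is simple and close to $B$. Its facets correspond to the proper faces of the original polytope, and colouring them by the dimensions of these faces satisfies the hypothesis of Lemma \ref{good}.

Choose a point $x_j$ in each facet of $P$, and scale the label so that $1/\lambda_j(0)=\rho(x_j/|x_j|)$. As $P\to B$, the diameters of the facets tend to zero, because $B$ is strictly convex. The assertion follows from \eqref{label}, the uniform continuity of $\rho$, and Lemma \ref{good} applied to sufficiently small neighbourhoods.
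\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
It remains to control the Reeb vectors near the boundary of the Reeb cone, where the integrals over $P_i$ need not be close to those over $B$.

\begin{theorem}\label{unstable}
Let $\rho$ be the density of Lemma \ref{density} and let $P_i$ be as in Proposition \ref{approximation}. For all large $i$, no positive affine function is semistable for $(P_i,\rho_i\,d\nu)$.
\end{theorem}

\begin{proof}
Suppose that $\ell_i$ is semistable along a subsequence, and rescale so that $\ell_i(0)=1$. Since $\ell_i>0$ on $P_i$, we may assume that $\ell_i\to\ell=1-\inn ex$ with $|e|\leq1$.

The radial projection of $\nu$ to $\partial B$ is the Euclidean measure multiplied by the $n$-th power of the radial function of $P_i$. Hence $\rho_i\,d\nu$ converges weakly to a multiple of $\rho\,d\theta$. If $|e|<1$, we can pass to the limit in \eqref{semistable}, contradicting Proposition \ref{round}.

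Suppose that $|e|=1$, and put
\[
I_k=\int_{\partial P_i}\ell_i^{-k}\,d\nu,\qquad V_k=\int_{P_i}\ell_i^{-k}\,dx,\qquad q_i=\frac{V_{n+2}}{V_{n+1}} .
\]
By \eqref{divergence},
\[
I_n=nV_{n+1},\qquad I_{n+1}=(n+1)V_{n+2}-V_{n+1}.
\]
Since $\int_B\ell^{-n-1}dx=\infty$, Fatou's lemma gives $V_{n+1}\to\infty$. The function $\ell$ vanishes on $B$ only at $e$, so outside any fixed neighbourhood of $e$ the functions $\ell_i$ are eventually bounded away from zero on $P_i$. The probability measures $\ell_i^{-n-1}dx/V_{n+1}$ therefore concentrate at $e$, and $q_i\to\infty$.

It follows that $I_n$ and $I_{n+1}$ tend to infinity, so these integrals also concentrate at $e$. By the continuity of $\rho$,
\[
\int_{\partial P_i}\ell_i^{-k}\rho_i\,d\nu=(\rho(e)+o(1))\,I_k,\qquad k=n,\ n+1 .
\]
Since $\rho(e)>0$, equality in \eqref{semistable} for $f=1$ now reads
\[
q_i=(1+o(1))\frac{I_{n+1}}{I_n}=(1+o(1))\frac{(n+1)q_i-1}{n}.
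\]
Dividing by $q_i$ and passing to the limit gives $1=(n+1)/n$, a contradiction.
\end{proof}

For large $i$, the good cone over $P_i$ is the moment cone of a toric contact manifold of Reeb type and dimension $2n+1$, by Theorem \ref{classification}. By Theorem \ref{unstable} and Proposition \ref{obstruction}, this manifold has no invariant Sasakian structure of constant scalar curvature. This proves Theorem \ref{thmB}.

\end{document}
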